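\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rem}{rem}

\newcommand{\mi}{\mathrm{i}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\su}{\mathfrak{su}_2}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{A Fixed Point Proof of the Density\\ of Closed Finite Gap Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

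\begin{document}
\maketitle

\begin{abstract}
We give a short proof, based on Brouwer's fixed point theorem, of the theorem of Klein and Kilian that every closed $W^{2,2}$-curve in $\R^3$ or $\bbS^3$ is a $W^{2,2}$-limit of closed finite gap curves of the same length and total torsion. The proof works in $W^{n,2}$ for every $n\geq 2$.
\end{abstract}

\noindent{\small\emph{2020 Mathematics Subject Classification:} 53A04; 37K10; 34L40; 47H10}

\section{Introduction}

Hasimoto \cite{hasimoto} encoded a unit speed space curve with curvature $\kappa$ and torsion $\tau$ by its complex curvature $\kappa(t)\exp\big(\mi\int_0^t\tau\big)$, and thereby linked the motion of vortex filaments to the self-focusing nonlinear Schr\"odinger equation (NLS). A curve is called finite gap if its complex curvature is a stationary solution of all sufficiently high flows of the NLS hierarchy. These curves are governed by ordinary differential equations, and can be described by algebraic geometry, see \cite{calini-ivey,ckpp}.

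The complex curvature of a closed curve becomes a periodic potential $q$ after a linear phase, which records the total torsion, has been split off. Most periodic potentials do not come from closed curves: the monodromy $M(\lambda)$ of the linear system associated with $q$ has to satisfy six real closing conditions. To approximate a closed curve by closed finite gap curves, one therefore has to close infinitely many spectral gaps of $q$ while keeping these six conditions.

Without the closing conditions, the density of finite gap potentials for the self-focusing NLS is due to Tkachenko \cite{tkachenko} and Grinevich \cite{grinevich}. Grinevich also treated smooth closed curves in $\R^3$, using isoperiodic deformations and the Dubrovin equations. Klein and Kilian \cite[Theorem~7.7]{kk1} proved that closed finite gap curves are $W^{2,2}$-dense among the closed curves of given length and total torsion, both in $\R^3$ and in $\bbS^3$; the other space forms are covered in \cite{kk2}. They derive asymptotic estimates for the monodromy and for its variation, use these to construct perturbed Fourier coefficients of $q$, and apply the inverse function theorem to those coefficients.

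The purpose of this note is to prove the theorem of \cite{kk1} without asymptotic analysis of the monodromy, localisation of eigenvalues, spectral coordinates or inverse spectral theory. Apart from elementary facts on Fourier series, holomorphic functions and ordinary differential equations, we use only Jensen's formula and Brouwer's fixed point theorem. The argument also gives approximation in $W^{n,2}$ for $n\geq 3$, which is left aside in \cite[Remark~7.8]{kk1} because it would require finer asymptotics there.

Several of our ingredients are borrowed. As in \cite{kk1}, the high Fourier modes of the potential are used to close the gaps and finitely many other directions to close the curve, and our Lemma~\ref{lem:closing} is a counterpart of \cite[Lemma~7.4]{kk1}. The separation of resonant and non-resonant Fourier modes in Section~\ref{Se:fixed} comes from the Lyapunov--Schmidt reduction of Kappeler and Mityagin \cite{kappeler-mityagin}. Following an idea of Mityagin, this reduction underlies the density theorems for potentials of Gr\'ebert and Kappeler \cite{grebert-kappeler}, Djakov and Mityagin \cite{dm2006,dm2012} and P\"oschel \cite{poeschel}; see \cite{dm2012} for the history. Those proofs first solve the non-resonant equations, then estimate the dependence of the solution on the spectral parameter and the potential, and finally invert a nonlinear map. Our simplification is to solve nothing in advance. The potential, its eigenvalues, its eigenfunctions and the six closing parameters are all independent unknowns in a single fixed point problem on a Hilbert cube. One then only has to check that the cube is mapped continuously into itself.

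The paper proceeds as follows. Section~\ref{Se:frames} translates curves into potentials. In Section~\ref{Se:finitegap} we show that $q$ is finite gap if $M(\lambda_k)=(-1)^k\one$ at a real point $\lambda_k$ near each large integer $k$ (Proposition~\ref{prop:criterion}). In Section~\ref{Se:closing} we show that the closing conditions have a surjective linearisation, unless the curve is finite gap already (Lemma~\ref{lem:closing}). Section~\ref{Se:fixed} contains the fixed point argument, and ends with the density theorem for curves (Theorem~\ref{thm:curves}).

\section{Curves and their potentials}\label{Se:frames}

As in \cite{kk1}, all curves have unit speed, and a closed $W^{n,2}$-curve of length $T$ is a $W^{n,2}$-map defined on $\R/T\Z$. We rescale so that $T=2\pi$. The ambient space is then $\R^3$, in which case we put $\rho=0$, or a sphere of some radius $1/\rho$. We identify $\R^4$ with $\R\one\oplus\su$, with the squared norm $\det$. Thus $\R^3=\su$, the sphere is $\rho^{-1}\mathrm{SU}_2$, and for $A,B\in\su$ we have $[A,B]=2A\times B$ and $AB+BA=-2\langle A,B\rangle\one$. A dot denotes the derivative in $t$, and a prime the derivative in $\lambda$.

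A \emph{potential} is a function $q\in L^2(\R/2\pi\Z,\C)$. We put
\[
 \varepsilon=\begin{pmatrix}\mi&0\\0&-\mi\end{pmatrix},\qquad
 \beta^q=\frac12\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix},\qquad
 \alpha^q(\lambda)=\tfrac12\lambda\varepsilon+\beta^q ,
\]
and drop the superscript when the potential is clear. The \emph{extended frame} $F=F^q(t,\lambda)$ solves $\dot F=F\alpha$ with $F(0,\lambda)=\one$, and the \emph{monodromy} is $M(\lambda)=F(2\pi,\lambda)$. The extended frame is entire in $\lambda$, has determinant~$1$, lies in $\mathrm{SU}_2$ for real $\lambda$, and satisfies $F(t+2\pi,\lambda)=M(\lambda)F(t,\lambda)$.

A row vector solution of $\dot\psi=\psi\alpha$ satisfies $\frac{\md}{\md t}|\psi|^2=\psi(\alpha+\alpha^*)\psi^*$, and $\alpha+\alpha^*$ has operator norm $|\IM\lambda|$. Hence for every potential
\begin{equation}\label{eq:growth}
 \big\|F(t_0,\lambda)^{-1}F(t_1,\lambda)\big\|\leq \exp\big(\tfrac12|t_1-t_0|\,|\IM\lambda|\big).
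\end{equation}
For two potentials $p$ and $q$, differentiation of $F^p(F^q)^{-1}$ gives
\begin{equation}\label{eq:duhamel}
 F^p(t,\lambda)-F^q(t,\lambda)=\left(\int_0^t F^p\,\beta^{p-q}\,(F^q)^{-1}\right)F^q(t,\lambda).
\end{equation}
So $F^p-F^q=O(\|p-q\|_{L^2})$, uniformly for bounded $t$ and $\lambda$. By Cauchy's inequality the same holds for the derivatives in $\lambda$.

A \emph{frame} along a curve $\gamma$ is a family of orientation preserving linear isometries $\Phi(t)$ from $\su$ onto the tangent space of the ambient space at $\gamma(t)$, with $\Phi(\varepsilon)=\dot\gamma$. For $\theta\in\R$ we consider the structure equations
\begin{equation}\label{eq:structure}
 \dot\gamma=\Phi(\varepsilon),\qquad
 \dot\Phi(B)=\Phi\big([\alpha^q(\theta),B]\big)-\rho^2\langle\varepsilon,B\rangle\gamma\qquad (B\in\su).
\end{equation}
They say that the frame turns about the tangent at the constant rate $\theta$, and that $q$ represents the curvature vector in this frame. Thus $\me^{\mi\theta t}q(t)$ is the complex curvature of $\gamma$, up to a constant phase. Following \cite{kk1}, we call $2\pi\theta$ the \emph{total torsion}. It is determined by $\gamma$ modulo $2\pi$; see Remark~\ref{rem:torsion} for its relation to $\int\tau$.

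The next lemma is standard. It contains Sym's formula \cite{sym} and the closing conditions, compare \cite{grinevich-schmidt,kk1}. To treat both spaces at once we put
\[
 \omega(\lambda)=(\lambda-\theta)^2-\rho^2,
\]
and write $G\equiv H$ for entire functions $G$, $H$ if $(G-H)/\omega$ is entire.

\begin{Lemma}\label{lem:sym}
Let $n\geq 2$.
\begin{enumerate}\itemsep=0pt
\item[\rm(i)] For a potential $q\in W^{n-2,2}$ and $\theta\in\R$, write $F_\pm=F(\cdot,\theta\pm\rho)$. Then
\[
 \Phi(B)=F_+BF_-^{-1},\qquad
 \gamma=\begin{cases}\rho^{-1}F_+F_-^{-1}&\text{if }\rho>0,\\ 2F'(\cdot,\theta)F(\cdot,\theta)^{-1}&\text{if }\rho=0\end{cases}
\]
is a framed curve which solves \eqref{eq:structure}. The map $q\mapsto\gamma$ is continuous from $W^{n-2,2}$ to $W^{n,2}([0,2\pi])$.
\item[\rm(ii)] This framed curve is $2\pi$-periodic if and only if
\begin{equation}\label{eq:closing}
 M\equiv\sigma\one\qquad\text{for some }\sigma\in\{1,-1\}.
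\end{equation}
\item[\rm(iii)] Up to a rigid motion, every closed $W^{n,2}$-curve of length $2\pi$ is obtained in this way from some $(q,\theta)$ which satisfies \eqref{eq:closing}.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Equations \eqref{eq:structure} follow by differentiation from $\alpha(\theta\pm\rho)=\alpha(\theta)\pm\frac12\rho\varepsilon$, $\alpha'=\frac12\varepsilon$ and $\varepsilon B+B\varepsilon=-2\langle\varepsilon,B\rangle\one$. By \eqref{eq:duhamel}, $(\gamma,\Phi)$ depends continuously on $q$ in the supremum norm on $[0,2\pi]$. Inserting this repeatedly into \eqref{eq:structure} gives continuity of $\Phi$ in $W^{n-1,2}$, and so of $\gamma$ in $W^{n,2}$.

(ii) As \eqref{eq:structure} has periodic coefficients, $(\gamma,\Phi)$ is periodic if and only if it has the same value at $0$ and $2\pi$. The only elements of $\mathrm{SU}_2$ which commute with $\su$ are $\pm\one$. So the condition is $M(\theta+\rho)=M(\theta-\rho)=\pm\one$ for $\rho>0$, and $M(\theta)=\pm\one$, $M'(\theta)=0$ for $\rho=0$. In both cases this is~\eqref{eq:closing}.

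(iii) Parallel normal fields solve the linear equation $\dot\nu=-\langle\nu,\ddot\gamma\rangle\dot\gamma$, and so provide a frame of class $W^{n-1,2}$. After one period this frame returns rotated about the tangent. Undoing the rotation at a constant rate $\theta$, we obtain a periodic frame $\Phi$. Its covariant derivative is skew, hence of the form $B\mapsto\Phi([a,B])$ with a periodic $\su$-valued function $a\in W^{n-2,2}$. The diagonal part of $a$ is $\frac12\theta\varepsilon$, so $a=\alpha^q(\theta)$ for a potential $q\in W^{n-2,2}$. Adding the second fundamental form of the ambient space gives \eqref{eq:structure}. After a rigid motion $(\gamma,\Phi)$ has the same initial value as the solution in (i), and so coincides with it. Now (ii) gives \eqref{eq:closing}.
\end{proof}

\section{A criterion for finite gap potentials}\label{Se:finitegap}

We express stationarity in the usual way by polynomial Killing fields, compare \cite{fpps,ckpp}.

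\begin{Definition}\label{def:finitegap}
A potential $q$, and any curve obtained from it by Lemma~\ref{lem:sym}, is \emph{finite gap} if the Lax equation $\dot X=[X,\alpha^q]$ has a non-zero solution $X=\sum_{j=0}^d X_j(t)\lambda^{d-j}$ with absolutely continuous, $2\pi$-periodic coefficients $X_j(t)\in\mathfrak{sl}_2(\C)$.
\end{Definition}

We briefly recall why such a potential is smooth and has the properties by which finite gap potentials are described in \cite{kk1}.

\medskip\noindent{\bf Regularity and stationarity.} Assume $X_0\neq0$ and put $X_j=0$ for $j>d$. The Lax equation reads
\begin{equation}\label{eq:recursion}
 [X_0,\varepsilon]=0,\qquad \dot X_j=[X_j,\beta]+\tfrac12[X_{j+1},\varepsilon]\qquad(j\geq0).
\end{equation}
So $X_0$ is diagonal, and it is constant by the diagonal part of the equation for $j=0$. We may scale $X$ so that $X_0=\varepsilon$, and then replace each $X_j$ by its skew-hermitian part. The off-diagonal part of the same equation shows that $2\beta$ is the off-diagonal part of $X_1$. Hence \eqref{eq:recursion} is an autonomous polynomial differential equation for $(X_1,\dots,X_d)$, and $q$ is real analytic. Moreover \eqref{eq:recursion} is the recursion which defines the NLS hierarchy: the $j$-th flow moves $\beta$ in the direction $[\varepsilon,X_{j+1}]$, and a change of the constants of integration adds a linear combination of lower flows. With the constants given by $X$, the potential is stationary under all flows of order $j\geq d$.

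\medskip\noindent{\bf The spectral curve.} Since $X=F^{-1}X(0,\lambda)F$ is periodic, $X(0,\lambda)$ commutes with $M(\lambda)$. Let $Z(\lambda)$ be the polynomial matrix $X(0,\lambda)$ divided by the greatest common divisor of its entries. A trace-free matrix which commutes with $Z(\lambda)\neq0$ is a multiple of it. So $M=\frac12(\tr M)\one+gZ$ with an entire function $g$, and the eigenline bundle of $M$ lives on the algebraic curve $y^2+\det Z(\lambda)=0$, which has finite arithmetic genus.

\medskip
The zero count in the following proof is a classical device from the theory of non-harmonic Fourier series, see \cite{levinson}.

\begin{Proposition}\label{prop:criterion}
Let $q$ be a potential and $N\geq1$ an integer. Suppose that for every integer $k$ with $|k|>N$ there is $\lambda_k\in[k-\frac12,k+\frac12]$ with $M(\lambda_k)=(-1)^k\one$. Then $q$ is finite gap.
\end{Proposition}

\begin{proof}
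The $\lambda_k$ are distinct, because the signs alternate. Let $\mathcal B$ be the vector space of entire functions which are $O(\me^{\pi|\IM\lambda|})$ on $\C$ and vanish at all $\lambda_k$. Let $V(t,\lambda)$ be the trace-free part of
\[
 F(t,\lambda)^{-1}M(\lambda)F(t,\lambda)=F(t,\lambda)^{-1}F(t+2\pi,\lambda).
\]
Then $V$ is a periodic solution of the Lax equation, and by \eqref{eq:growth} the entries of $V(t,\cdot)$ belong to $\mathcal B$. Also $V\neq0$, for otherwise $M$ would take only the values $\pm\one$ and would therefore be constant.

Let $f\in\mathcal B\setminus\{0\}$ vanish to order $m\geq0$ at $\lambda=0$. We apply Jensen's formula on a circle of large integer radius $R$, on which $\pi|\IM\lambda|$ has the mean value $2R$. Since $0<|\lambda_k|\leq|k|+1$, we get
\[
 m\log R+2\sum_{l=N+2}^{R}\log\frac Rl\leq 2R+O(1).
\]
The sum is at least $\log(R^R/R!)-(N+1)\log R$, which equals $R-(N+\frac32)\log R+O(1)$ by Stirling's formula. Hence $m\leq 2N+3$.

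We can therefore choose $f$ with the largest possible $m$. Put $g=f/\lambda^m$. The functions $g,\lambda g,\dots,\lambda^mg$ belong to $\mathcal B$ and vanish at $0$ to the orders $0,1,\dots,m$. They span $\mathcal B$: subtracting a suitable linear combination of them from any element of $\mathcal B$ leaves an element which vanishes at $0$ to order greater than $m$, and so is zero. Thus $X=V/g$ is a non-zero polynomial in $\lambda$ of degree at most $m$. By interpolation at $m+1$ points where $g\neq0$, its coefficients are absolutely continuous and periodic. It solves the Lax equation because $g$ does not depend on $t$.
\end{proof}

\section{Linearisation of the closing conditions}\label{Se:closing}

We fix $\theta$. For an entire matrix function $G$, let $\rem G$ be the unique polynomial of degree at most one with $\rem G\equiv G$. It is determined linearly by $G(\theta\pm\rho)$ if $\rho>0$, and by $G(\theta)$, $G'(\theta)$ if $\rho=0$. If $G(\R)\subset\su$, then $\rem G$ lies in the six-dimensional Euclidean space
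\[
 \mathcal P=\{A_0+(\lambda-\theta)A_1\mid A_0,A_1\in\su\}.
\]
We measure the failure of the closing conditions by the map
\[
 \Gamma\colon L^2\to\mathcal P,\qquad \Gamma(p)=\rem\big(M^p-\tfrac12(\tr M^p)\one\big),
\]
which is continuous by \eqref{eq:duhamel}.

\begin{Lemma}\label{lem:closing}
Let $q$ be a potential which satisfies \eqref{eq:closing}.
\begin{enumerate}\itemsep=0pt
\item[\rm(i)] If $p$ is sufficiently close to $q$ in $L^2$ and $\Gamma(p)=0$, then $p$ satisfies \eqref{eq:closing}.
\item[\rm(ii)] We have $\Gamma(p)=L(p-q)+O(\|p-q\|_{L^2}^2)$ with a bounded $\R$-linear map $L\colon L^2\to\mathcal P$.
\item[\rm(iii)] If $L$ is not surjective, then $q$ is finite gap.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) With $D=\frac12\tr M^p$ we have $M^p\equiv D\one$. Taking determinants gives $(D-\sigma)(D+\sigma)\equiv0$. For $p$ near $q$ the factor $D+\sigma$ is near $2\sigma$ at the roots of $\omega$, so $D\equiv\sigma$.

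(ii) Put $F=F^q$ and $t=2\pi$ in \eqref{eq:duhamel}. Replacing $F^p$ by $F$ under the integral causes an error $O(\|p-q\|_{L^2}^2)$, locally uniformly in $\lambda$. Since $M^q\equiv\sigma\one$, the claim holds with
\[
 Lf=\sigma\rem\int_0^{2\pi}F\beta^fF^{-1}\,\md t .
\]

(iii) The real bilinear form $(A,B)=\tr(A_0B_1+A_1B_0)$ on $\mathcal P$ is non-degenerate, and it equals the coefficient of $\lambda-\theta$ in $\rem\tr(AB)$. Choose $A\in\mathcal P\setminus\{0\}$ orthogonal to the image of $L$ with respect to this form, and put
\[
 X=\rem\big(F^{-1}AF\big)=P(t)+(\lambda-\theta)Q(t).
\]
Then $X(0,\cdot)=A\neq0$, and $X$ is periodic because $M^q\equiv\sigma\one$. For all $f\in L^2$ we have
\[
 0=\sigma\,(A,Lf)=\int_0^{2\pi}\tr\big(Q\beta^f\big)\,\md t ,
\]
so the $\su$-valued function $Q$ is diagonal. As $F^{-1}AF$ solves the Lax equation, the polynomial $\dot X-[X,\alpha^q]$ is divisible by $\omega$. But its degree is at most one, because $[Q,\varepsilon]=0$. Hence it vanishes, and $q$ is finite gap.
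\end{proof}

\section{A fixed point on the Hilbert cube}\label{Se:fixed}

We write Fourier series as $f=\sum_{j\in\Z}\widehat f(j)\me^{-\mi jt}$, and put $\jb j=1+|j|$ and
\[
 |f|_s=\sup_{j\in\Z}\,\jb j^s\,|\widehat f(j)| .
\]
Let $s\geq2$. From $\jb j^s\leq2^s(\jb l^s+\jb{j-l}^s)$ we obtain
\begin{equation}\label{eq:algebra}
 |fg|_s\leq c_s|f|_s|g|_s\qquad\text{with}\quad c_s=2^{s+1}\sum_{l\in\Z}\jb l^{-s}.
\end{equation}

We want to achieve $M^p(k+\delta)=(-1)^k\one$ for an integer $k$ and a real number $\delta$. The row vector $\psi=\me^{\mi kt/2}(u,v)$ solves $\dot\psi=\psi\,\alpha^p(k+\delta)$ if and only if
\begin{equation}\label{eq:uv}
 2\dot u=\mi\delta u-\bar pv,\qquad 2\dot v=-\mi(2k+\delta)v+pu .
\end{equation}
We look for a periodic solution with $u=1+w$, $\widehat w(0)=0$ and $\widehat v(k)=0$, and rewrite \eqref{eq:uv} mode by mode as a fixed point equation. Given $k$, $p$, $w$ and $|\delta|\leq\frac12$, we put $u=1+w$ and
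\begin{equation}\label{eq:map}
\begin{aligned}
 v&=\sum_{j\neq k}\frac{\widehat{pu}(j)}{\mi(2k-2j+\delta)}\,\me^{-\mi jt},
 &\qquad \tilde z&=-\widehat{pw}(k),\\
 \tilde w&=\sum_{j\neq0}\frac{\widehat{\bar pv}(j)}{\mi(2j+\delta)}\,\me^{-\mi jt},
 &\qquad \tilde\delta&=\IM\widehat{\bar pv}(0).
\end{aligned}
\end{equation}

\begin{Lemma}\label{lem:gap}
Let $s\geq3$, $k\in\Z\setminus\{0\}$, $\delta\in[-\frac12,\frac12]$, $|p|_s\leq b$, $|w|_s\leq1$ and $\widehat w(0)=0$.
\begin{enumerate}\itemsep=0pt
\item[\rm(i)] There is a constant $C\geq2$, depending only on $s$ and $b$, such that
\[
 |v|_s\leq C,\qquad |\tilde w|_s+|\tilde\delta|\leq\frac{C}{|k|},\qquad |\tilde z|\leq C\,|w|_s\,\jb k^{-s}.
\]
\item[\rm(ii)] If $\tilde z=\widehat p(k)$, $\tilde\delta=\delta$ and $\tilde w=w$, then $M^p(k+\delta)=(-1)^k\one$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The denominators in \eqref{eq:map} have modulus at least $|k-j|$ and $\frac12\jb j$, respectively. Since $|u|_s=1$, we have $|v|_s\leq|pu|_s\leq c_sb$. For $j\neq k$ we also have
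\[
 \jb j\,|k-j|\geq|k-j|+|j|\geq|k|,
\]
and therefore $|v|_{s-1}\leq c_sb/|k|$. Now \eqref{eq:algebra} gives
\[
 |\tilde w|_s+|\tilde\delta|\leq3\,|\bar pv|_{s-1}\leq\frac{3c_{s-1}c_sb^2}{|k|}
 \qquad\text{and}\qquad \jb k^s|\tilde z|\leq|pw|_s\leq c_sb\,|w|_s .
\]

(ii) The functions $u$ and $v$ are of class $C^1$, because $s\geq3$. We have $\widehat{pu}(k)=\widehat p(k)-\tilde z=0$, so the second equation of \eqref{eq:uv} holds in every Fourier mode. The first equation holds in all modes $j\neq0$ because $\tilde w=w$, and the imaginary part of its zero mode holds because $\tilde\delta=\delta$. Thus $2\dot u=\mi\delta u-\bar pv+c$ with a real constant $c$. It follows that
\[
 \tfrac{\md}{\md t}\big(|u|^2+|v|^2\big)=c\RE u .
\]
As $u$ has mean value $1$, integration over a period gives $c=0$. So $\psi=\me^{\mi kt/2}(u,v)$ is a non-zero solution of $\dot\psi=\psi\,\alpha^p(k+\delta)$ with $\psi(2\pi)=(-1)^k\psi(0)$. Hence $M^p(k+\delta)$ has the eigenvalue $(-1)^k$. Since it lies in $\mathrm{SU}_2$, it equals $(-1)^k\one$.
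\end{proof}

We use Brouwer's theorem in the following well-known form: \emph{every continuous self-map of a countable product of closed Euclidean balls, with the product topology, has a fixed point.} Indeed, if all but the first $l$ factors are frozen, the finite-dimensional theorem yields a point whose first $l$ components are preserved by the map. These points have a convergent subsequence as $l\to\infty$, and its limit is a fixed point.

\begin{Theorem}\label{thm:potentials}
Let $n\geq2$, and let $q\in W^{n-2,2}$ be a potential which satisfies \eqref{eq:closing} for some $\theta\in\R$. Then $q$ is a $W^{n-2,2}$-limit of finite gap potentials which satisfy \eqref{eq:closing} for the same $\theta$.
\end{Theorem}

\begin{proof}
We write $\|\cdot\|$ for the norm of $W^{n-2,2}$ and put $s=n+1$. We may assume that $q$ is not finite gap. Then the map $L$ of Lemma~\ref{lem:closing} is surjective. Trigonometric polynomials are dense in $L^2$ and $\mathcal P$ has finite dimension, so there is an $\R$-linear map $S$ from $\mathcal P$ to the trigonometric polynomials with $LS=\mathrm{id}$.

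For $0<r<1$ choose a trigonometric polynomial $q_r$ with $\|q_r-q\|\leq r^2$, and consider the potentials
\begin{equation}\label{eq:p}
 p=q_r+Sx+h\qquad\text{with}\quad x\in\mathcal P,\quad|x|\leq r,\quad\|h\|\leq r^2 .
\end{equation}
They satisfy $\|p-q\|=O(r)$ and, by Lemma~\ref{lem:closing}(ii), $\Gamma(p)=x+O(r^2)$, with constants that do not depend on $r$, $q_r$, $x$ or $h$. We fix any $r$ so small that Lemma~\ref{lem:closing}(i) applies to all these $p$ and that
\begin{equation}\label{eq:x}
 |x-\Gamma(p)|\leq r .
\end{equation}
It suffices to find a finite gap potential of the form \eqref{eq:p} with $\Gamma(p)=0$.

Let $C$ be the constant of Lemma~\ref{lem:gap} for $b=|q_r|_s+\max_{|x|\leq r}|Sx|_s+1$. Choose an integer $N\geq C^2$ which exceeds the degrees of $q_r$ and of all $Sx$, and is so large that
\[
 h=\sum_{|k|>N}z_k\me^{-\mi kt}
\]
satisfies $\|h\|\leq r^2$ whenever $|z_k|\leq\jb k^{-s}$ for all $k$. This is possible because $\sum_k\jb k^{2(n-2-s)}<\infty$. Let $K$ be the set of all families $\big(x,(z_k,\delta_k,w_k)_{|k|>N}\big)$ of $x\in\mathcal P$, $z_k\in\C$, $\delta_k\in\R$ and periodic functions $w_k$ of mean zero with
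\[
 |x|\leq r,\qquad |z_k|\leq\jb k^{-s},\qquad|\delta_k|\leq\frac1C,\qquad|w_k|_s\leq\frac1C .
\]
If each $w_k$ is described by its Fourier coefficients, then $K$ is a countable product of closed Euclidean balls. Every point of $K$ defines a potential $p$ by \eqref{eq:p}, with $|p|_s\leq b$ and $\widehat p(k)=z_k$ for $|k|>N$. Let $v_k$, $\tilde z_k$, $\tilde\delta_k$, $\tilde w_k$ be obtained from $k$, $p$, $w_k$, $\delta_k$ by \eqref{eq:map}, and consider the map
\[
 \Psi\colon\ \big(x,(z_k,\delta_k,w_k)_{|k|>N}\big)\longmapsto\big(x-\Gamma(p),(\tilde z_k,\tilde\delta_k,\tilde w_k)_{|k|>N}\big).
\]
By \eqref{eq:x} and Lemma~\ref{lem:gap}(i), and since $C/|k|\leq1/C$, it maps $K$ into $K$.

The map $\Psi$ is continuous. Indeed, for a sequence of functions that is bounded in $|\cdot|_s$, convergence of each Fourier coefficient implies uniform convergence, by dominated convergence. So $p$ and each $w_k$, and consequently each $v_k$, depend continuously on the point of $K$ in the supremum norm. Therefore $\Gamma(p)$, $\tilde z_k$, $\tilde\delta_k$ and each Fourier coefficient of $\tilde w_k$ are continuous on $K$.

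Hence $\Psi$ has a fixed point. Its potential $p$ satisfies $\Gamma(p)=0$. By Lemma~\ref{lem:gap}(ii) it also satisfies $M^p(k+\delta_k)=(-1)^k\one$ for all $|k|>N$, so it is finite gap by Proposition~\ref{prop:criterion}.
\end{proof}

The case $n=2$ of our final result is \cite[Theorem~7.7]{kk1}.

\begin{Theorem}\label{thm:curves}
Let $n\geq2$, and let $\gamma$ be a closed $W^{n,2}$-curve of length $T$ in $\R^3$ or $\bbS^3$. Then $\gamma$ is a $W^{n,2}$-limit of closed, real analytic finite gap curves in the same space which have length $T$ and the same total torsion as $\gamma$.
\end{Theorem}

\begin{proof}
After rescaling and a rigid motion, $\gamma$ is the curve of a pair $(q,\theta)$ with $q\in W^{n-2,2}$ which satisfies \eqref{eq:closing}, by Lemma~\ref{lem:sym}(iii). Theorem~\ref{thm:potentials} provides finite gap potentials $p_l\to q$ in $W^{n-2,2}$ which satisfy \eqref{eq:closing} for the same $\theta$. They are real analytic, as we saw in Section~\ref{Se:finitegap}. By Lemma~\ref{lem:sym}(i) and (ii), the curves of the pairs $(p_l,\theta)$ are real analytic and closed, have length $2\pi$ and total torsion $2\pi\theta$, and converge to $\gamma$ in $W^{n,2}$. Undoing the rigid motion and the rescaling changes neither the total torsion nor the finite gap property.
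\end{proof}

\begin{Remark}\label{rem:torsion}
If $n\geq3$ and the curvature of $\gamma$ has no zeros, then the torsion $\tau=\theta+\frac{\md}{\md t}\arg q$ is defined, and $\frac1{2\pi}\int_0^{2\pi}\tau$ is the sum of $\theta$ and the winding number of $q$. In this case $p_l\to q$ uniformly, so the winding numbers eventually agree. The approximation therefore preserves $\int\tau$ as a real number, and not only modulo $2\pi$.
\end{Remark}

\end{document}
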